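\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Schubert varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of a Schubert variety $X_w$ is the codimension of a generic torus orbit. Lee, Masuda, and Park characterized the Schubert varieties of complexity one in type $A$ by patterns, reduced decompositions, Bott--Samelson structures, Bruhat intervals, and polytopes. We extend this characterization to every complexity. The main step is a rigidity theorem: the combinatorial type of the moment polytope of $X_w$ determines the prime factors of the permutation $w$. We also classify lower Bruhat intervals up to isomorphism in the simply-laced types, and we treat complexity one in all Lie types. The rigidity theorem fails in every simple type other than $A_n$ and possibly $D_4$.
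\end{abstract}

\maketitle

\section{Introduction}

Let $\T\subset B$ be the groups of diagonal and of upper triangular matrices in $\GL_n(\C)$. A permutation $w\in\Sym_n$ defines the Schubert variety $X_w=\overline{BwB/B}$, of dimension $\ell(w)$, on which $\T$ acts. The \emph{complexity} $c(w)$ is the codimension of a generic orbit. The fixed points are indexed by the Bruhat interval $[e,w]$, and the moment polytope is the Bruhat interval polytope
\[
Q_w=\Conv\{(u^{-1}(1),\dots,u^{-1}(n))\mid u\le w\}.
\]
If $\supp(w)$ denotes the set of letters in a reduced decomposition of $w$, then $c(w)=\ell(w)-|\supp(w)|$. See \cite{LMP}, and \cite{GH} for general Lie type.

In complexity zero, $[e,w]$ is a Boolean algebra $\mathfrak B_{\ell(w)}$ and $Q_w$ is combinatorially a cube $I^{\ell(w)}$. Building on work of Daly \cite{Daly} and Tenner \cite{T1}, Lee, Masuda, and Park settled the next case. For polytopes, $\cong$ will always mean combinatorial equivalence.

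\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LMP}}]\label{thm:LMP}
Let $p=321$ \textup{(}respectively, $p=3412$\textup{)}. For $w\in\Sym_n$, the variety $X_w$ is smooth \textup{(}respectively, singular\textup{)} of complexity one if and only if any one of the following holds.
\begin{enumerate}
\item Some reduced decomposition of $w$ has a shifted reduced decomposition of $p$ as a factor, and has no further repetition.
\item Of the patterns $321$ and $3412$, the pattern $p$ occurs once in $w$ and the other does not occur.
\item $X_w$ is isomorphic to a generalized Bott--Samelson variety whose factors have disjoint supports and consist of one shift of $p$ and some simple transpositions.
\item $Q_w\cong Q_p\times I^{\ell(w)-\ell(p)}$.
\item $[e,w]\cong[e,p]\times\mathfrak B_{\ell(w)-\ell(p)}$.
\end{enumerate}
\end{theorem}

Several related results have appeared since. Can and Diaz Morera \cite{CD} found the spherical varieties among those of complexity one. Tenner and Vatter \cite{TV} identified $c(w)$ with the cyclomatic number of the inversion graph of $w$. Gaetz \cite{Gaetz} determined when $Q_w$ is simple, and Richmond and Slofstra \cite{RS} determined when two Schubert varieties are isomorphic. To our knowledge, the corresponding isomorphism problem for the polytopes $Q_w$ has remained open.

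In this article we extend Theorem~\ref{thm:LMP} to all complexities. Call an element $w\ne e$ of a Weyl group \emph{prime} if it is not a product of two nonidentity elements with disjoint supports. In type $A$ these are the indecomposable permutations of Tenner \cite[Proposition 3.3]{T2}. Every $w$ is a product of primes with disjoint supports, and these \emph{prime factors} are unique (Proposition~\ref{prop:factor}). Two elements are \emph{similar} if an isomorphism between the Dynkin diagrams of their supports carries one to the other.

A \emph{prime permutation} is a prime $p\in\Sym_m$ with $\supp(p)=\{s_1,\dots,s_{m-1}\}$. The permutations similar to $p$ are the shifts of $p$ and of $p^*=w_0pw_0$, where $w_0$ is the longest element of $\Sym_m$. A prime permutation of complexity $k$ has $m\le 2k+2$, so there are finitely many for each $k$. Up to $*$, the first ones are
\[
\underbrace{21}_{k=0},\qquad\underbrace{321,\ 3412}_{k=1},\qquad
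\underbrace{3421,\ 4231,\ 35142,\ 34512,\ 351624}_{k=2}.
\]

\begin{theorem}\label{thm:main}
For $w\in\Sym_n$ and prime permutations $p_1,\dots,p_r$, the following are equivalent.
\begin{enumerate}
\item Some reduced decomposition of $w$ is a concatenation of $r$ factors, no two sharing a letter, which represent elements similar to $p_1,\dots,p_r$ in some order.
\item The patterns of $w$ on the blocks of its inversion graph are $p_1,\dots,p_r$, up to order and $*$.
\item $X_w$ is isomorphic to a generalized Bott--Samelson variety $Z_{(w_1,\dots,w_r)}$, where the permutations $w_i$ have disjoint supports and are similar to $p_1,\dots,p_r$ in some order.
\item $Q_w\cong Q_{p_1}\times\dots\times Q_{p_r}$.
\end{enumerate}
Under these conditions $c(w)=\sum_ic(p_i)$, the variety $X_w$ is smooth if and only if every $X_{p_i}$ is smooth, and
\begin{enumerate}
\item[(5)] $[e,w]\cong[e,p_1]\times\dots\times[e,p_r]$.
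\end{enumerate}
Condition \textup{(5)} implies the others if $\sum_ic(p_i)\le2$. For every $k\ge3$, this implication fails for some example with $\sum_ic(p_i)=k$.
\end{theorem}

Theorem~\ref{thm:LMP} corresponds to the list $p,21,\dots,21$. The hardest implication is $(4)\Rightarrow(1)$. It shows that the face lattice of $Q_w$, with no labels and no marked vertex, determines the poset $[e,w]$ and the dimension, complexity, and smoothness of $X_w$. For prime $w$ it determines $X_w$ itself. Condition (1) is compatible with inversion, so the theorem also holds for the polytopes $Q_{e,w}=Q_{w^{-1}}$ used in \cite{LMP}.

The next theorem says exactly how much weaker (5) is. For a set $J$ of simple reflections, let $W_J$ be the group it generates. Let $p$ be prime, and write $\supp(p)=K\sqcup J$, where at most one element of $K$ has a neighbor in $J$. If $p=yaz$ with $a\in W_K$ and $y,z\in W_J$, we call $ya^{-1}z$ a \emph{twist} of $p$. For $J=\emptyset$ this is $p^{-1}$.

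\begin{theorem}\label{thm:poset}
For elements $v$ and $w$ of simply-laced finite Weyl groups, the following are equivalent.
\begin{enumerate}
\item $[e,v]\cong[e,w]$.
\item The prime factors of $v$ and $w$ can be matched so that matched factors are related by a sequence of twists and a similarity.
\end{enumerate}
\end{theorem}

The case of $312$-avoiding permutations is due to Develin \cite{Develin}.

The product decompositions of $X_w$, $Q_w$, and $[e,w]$ hold in every Lie type. In complexity one, only one new polytope and one new poset are needed. Put $q_1=321$ and $q_2=3412$. Let $q_3=st_1t_2t_3s$ in type $D_4$, where $s$ is the central node and the $t_i$ are its neighbors.

\begin{theorem}\label{thm:one}
For $w$ in any finite Weyl group and $d\in\{1,2,3\}$, the following are equivalent.
\begin{enumerate}
\item Some reduced decomposition of $w$ has a factor $st_1\cdots t_ds$, with $t_1,\dots,t_d$ distinct neighbors of $s$, and has no further repetition.
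\item $Q_w\cong Q_{q_d}\times I^{\ell(w)-d-2}$.
\item $[e,w]\cong[e,q_d]\times\mathfrak B_{\ell(w)-d-2}$.
\end{enumerate}
They hold for some $d$ if and only if $c(w)=1$. In that case $X_w$ is smooth if and only if $d=1$ and $\langle\alpha_{t_1},\alpha_s^\vee\rangle=-1$.
\end{theorem}

In higher complexity, the restriction to type $A$ in Theorem~\ref{thm:main} is essential. In every simple type other than $A_n$ and $D_4$, there are dissimilar primes with equivalent polytopes (Proposition~\ref{prop:fail}).

The proof of Theorem~\ref{thm:main} follows this scheme.
\[
\begin{tikzcd}[column sep=8em,row sep=2.5em]
(2)\arrow[r,leftrightarrow,"\text{Proposition \ref{prop:blocks}}"]&
(1)\arrow[r,leftrightarrow,"\text{Corollary \ref{cor:BS}}"]
\arrow[d,leftrightarrow,"\text{Section \ref{sec:polytopes}}"']
\arrow[dr,"\text{Proposition \ref{prop:interval}}"]&(3)\\
&(4)&(5)
\end{tikzcd}
\]

Section~\ref{sec:prelim} fixes notation and describes the faces of $Q_w$. Section~\ref{sec:primes} relates prime factors to the complexity and to patterns, and Section~\ref{sec:BS} treats generalized Bott--Samelson varieties. Theorem~\ref{thm:poset} is proved in Section~\ref{sec:intervals} and Theorem~\ref{thm:main} in Section~\ref{sec:polytopes}. Section~\ref{sec:types} is devoted to the other Lie types.

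\section{Preliminaries}\label{sec:prelim}

In this section we collect facts about the Bruhat order and the faces of $Q_w$.

Let $W$ be the Weyl group of a complex reductive group $G$, with simple reflections $S$, simple roots $\alpha_s$, and an invariant inner product $\langle\,,\rangle$. We use the subword, lifting, and deletion properties freely; see \cite{BB}. If $u$ and $v$ have disjoint supports, then $\ell(uv)=\ell(u)+\ell(v)$. A descent is a right descent unless we say otherwise.

For $u\in\Sym_n$ put $u[k]=\{u(1),\dots,u(k)\}$, and put $[k]=\{1,\dots,k\}$. We compare two $k$-sets by sorting them and comparing entrywise. The \emph{tableau criterion} \cite[Theorem 2.6.3]{BB} says that $u\le v$ if and only if $u[k]\le v[k]$ for all $k$. It is enough to check the descents $k$ of $u$, and it is also enough to check the non-descents $k$ of $v$. For example,
\begin{equation}\label{eq:tableau}
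\begin{aligned}
s_j\cdots s_{i+1}s_i\le v&\iff\max v[i]\ge j+1,\\
s_is_{i+1}\le v&\iff v[i+1]\text{ contains two values}\ge i+1.
\end{aligned}
\end{equation}

Fix a strictly dominant $\lambda$ and let $Q_w=\Conv\{u\lambda\mid u\le w\}$. In type $A$ we have $(u\lambda)_{u(j)}=\lambda_j$, and $\lambda=(-1,\dots,-n)$ gives the negative of the polytope in the introduction. The points $u\lambda$ lie on a sphere, so all of them are vertices. We identify faces with subsets of $[e,w]$.

Let $F_w(\xi)$ be the face on which $\langle\xi,\cdot\rangle$ is largest. Let $\Phi_\xi^+$ be the set of positive roots orthogonal to $\xi$, and let $W_\xi$ be the Weyl group with this positive system. Faces of Bruhat interval polytopes are again Bruhat interval polytopes \cite{TW,CDM}. We need the following more precise form for lower intervals.

\begin{lemma}\label{lem:face}
If $s\in S$ and $sw<w$, then
\begin{equation}\label{eq:rec}
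F_w(\xi)=\begin{cases}
F_{sw}(\xi)&\text{if }\langle\xi,\alpha_s\rangle>0,\\
F_{sw}(\xi)\cup sF_{sw}(\xi)&\text{if }\langle\xi,\alpha_s\rangle=0,\\
sF_{sw}(s\xi)&\text{if }\langle\xi,\alpha_s\rangle<0.
\end{cases}
\end{equation}
The set $F_w(\xi)$ is the same for all $\lambda$ with $\langle\lambda,\alpha_t\rangle>0$ for $t\in\supp(w)$. Moreover,
\[
F_w(\xi)=W_\xi a\cap[e,w]=[e,f]\,a,
\]
where $[e,f]$ is a Bruhat interval of $W_\xi$ and $a^{-1}\Phi_\xi^+$ consists of positive roots.
\end{lemma}

\begin{proof}
The set $[e,w]=[e,sw]\cup s[e,sw]$ is $s$-stable, which gives the second case of \eqref{eq:rec}. Let $u\le w$ with $su>u$. Then $u\le sw$ by lifting, and $\langle\xi,u\lambda-su\lambda\rangle$ is a positive multiple of $\langle\xi,\alpha_s\rangle$. This gives the first case. The third follows from $F_w(\xi)=sF_w(s\xi)$. Only the stated condition on $\lambda$ was used, so the independence follows by induction on $\ell(w)$.

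We obtain $f$ and $a$ by the same induction. Let $f',a'$ belong to the face of $Q_{sw}$ in \eqref{eq:rec}. In the first case take $(f',a')$. In the second, $\alpha_s$ is a simple root of $\Phi_\xi^+$, and we take $(\max\{f',sf'\},a')$. In the third, $s\Phi_{s\xi}^+=\Phi_\xi^+$, and we take $(sf's,sa')$. Finally, $\langle\xi,u\lambda\rangle$ is constant on $W_\xi a$, so the face contains $W_\xi a\cap[e,w]$.
\end{proof}

For $J\subseteq S$, each coset $yW_J$ is a face of $Q_{w_0}$. Hence $yW_J\cap[e,w]$ is a face of $Q_w$ whenever it is nonempty. For $y=e$, the lemma shows that this face is an interval, which we denote by $[e,w|_J]$.

The cone of $Q_w$ at $e$ is generated by the $-\alpha_s$ with $s\in\supp(w)$. Thus $e$ is a simple vertex, its edges are the $\{e,s\}$, and the edges with $s\in J$ span the face $Q_{w|_J}$.

\section{Prime factors, patterns, and the complexity}\label{sec:primes}

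In this section we establish the prime factorization and show that (1) and (2) in Theorem~\ref{thm:main} are equivalent.

Call $s,t\in S$ \emph{linked} in $w$ if $st\ne ts$ and both $st\le w$ and $ts\le w$. This defines the \emph{link graph} on $\supp(w)$, a subgraph of the Dynkin diagram.

\begin{proposition}\label{prop:factor}
Let $J_1,\dots,J_r$ be the components of the link graph of $w$. In a suitable order, $w=w|_{J_1}\cdots w|_{J_r}$. These factors are prime, and every factorization of $w$ into primes with disjoint supports has the same factors. In particular, $w\neq e$ is prime if and only if its support is connected and any two neighbors in it are linked.
\end{proposition}

\begin{proof}
Fix a reduced decomposition. If neighbors $s,t$ lie in different components, then all occurrences of one precede all occurrences of the other. Orient the edge accordingly. Contracting the $J_i$ in the Dynkin diagram leaves a forest, so the components can be ordered compatibly with this orientation. The word can then be sorted by components using commutations only. By the subword property, the resulting factors are the $w|_{J_i}$.

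If $w=uv$ with disjoint supports, the link graph of $w$ is the disjoint union of those of $u$ and $v$. So an element is prime exactly when its link graph is connected, and uniqueness follows. The last assertion holds because the Dynkin diagram is a forest.
\end{proof}

\begin{proposition}\label{prop:bound}
A prime $p$ of complexity $k$ satisfies $|\supp(p)|\le2k+2$. If its support is a path, then $|\supp(p)|\le2k+1$, and this bound is attained in type $A$ for every $k$.
\end{proposition}

\begin{proof}
Of two linked letters, at least one is repeated in any reduced decomposition. At most $k$ letters are repeated, so the support has at most $k$ disjoint edges. This gives the bound for a path. Any other connected Dynkin diagram becomes a path when one suitable leaf is deleted. The element $(s_2s_4\cdots s_{2k})(s_1s_3\cdots s_{2k+1})(s_2s_4\cdots s_{2k})$ attains the bound.
\end{proof}

\begin{example}\label{ex:table}
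The prime permutations of size at most three are $21$ and $321$. Those of size four are $3412$, $4231$, $3421$, $4312=3421^*$, and $4321$. Their intervals have $14$, $20$, $18$, $18$, and $24$ elements.

A larger prime permutation of complexity at most two has size five or six. Exactly two letters are repeated in a reduced decomposition, each occurring twice. These two letters meet every edge of the diagram, and every other letter lies between the two occurrences of each of its neighbors. Up to commutations and $*$, this leaves
\begin{gather*}
s_2s_4s_1s_3s_2s_4=s_2s_1s_3s_4s_3s_2=35142,\qquad s_2s_1s_3s_2s_4s_3=34512,\\
s_2s_4s_1s_3s_5s_2s_4=351624.
\end{gather*}
This proves the list in the introduction. Since $c(p)$ is the rank of $[e,p]$ minus its number of atoms, the following table shows that the eight intervals are pairwise non-isomorphic.
\[
\begin{array}{c|cccccccc}
p&21&321&3412&3421&4231&35142&34512&351624\\\hline
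c(p)&0&1&1&2&2&2&2&2\\
\text{atoms}&1&2&3&3&3&4&4&5\\
\text{coatoms}&1&2&4&3&4&5&6&7
\end{array}
\]
\end{example}

The \emph{inversion graph} of $w\in\Sym_n$ joins two values when the larger precedes the smaller in $w$. Its components are the summands of $w$ as a direct sum of permutations; see \cite[Section 2]{TV}. A \emph{block} is a maximal connected subgraph that has at least one edge and no cut vertex.

\begin{proposition}\label{prop:blocks}
The patterns of $w$ on the blocks of its inversion graph are, up to shifts, the prime factors of $w$.
\end{proposition}

\begin{proof}
Let $p\in\Sym_m$ be a prime permutation. It has full support, so its inversion graph is connected. Suppose that deleting one entry leaves a direct sum $\sigma\oplus\tau$, with $\sigma$ of size $i$ and $1\le i\le m-2$. If the deleted position exceeds $i$, then $\max p[i]\le i+1$. Otherwise $\tau$ occupies the positions $i+2,\dots,m$, so $[i]\subset p[i+1]$. In either case $s_i$ and $s_{i+1}$ are not linked, by \eqref{eq:tableau}. This is a contradiction, so the graph is a single block.

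Now let $w\ne e$ be not prime. There is an $a$ such that $s_a$ and $s_{a+1}$ are not linked and $\supp(w)$ meets both $\{s_1,\dots,s_a\}$ and its complement. Sort a reduced decomposition as before, and apply $*$ if necessary. We may then assume that $w=uv$, where $u\ne e$ permutes $[a+1]$ and $v\ne e$ permutes $\{a+1,\dots,n\}$.

In $w$, the values $1,\dots,a+1$ form the pattern of $u$, and the positions $a+1,\dots,n$ carry the pattern of $v$. These two subsequences share one entry. They account for all inversions, since $\ell(w)=\ell(u)+\ell(v)$. So every block lies in one of them, and we conclude by induction on the length.
\end{proof}

\section{Generalized Bott--Samelson varieties}\label{sec:BS}

In this section we deduce the equivalence of (1) and (3) in Theorem~\ref{thm:main} from two known results. The generalized Bott--Samelson variety of \cite{Jantzen} is
\[
Z_{(w_1,\dots,w_r)}=\overline{Bw_1B}\times^B\cdots\times^B\overline{Bw_rB}/B.
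\]
It is an iterated Zariski locally trivial bundle with fibers $X_{w_1},\dots,X_{w_r}$. Hence it is smooth exactly when all $X_{w_i}$ are.

\begin{proposition}[{\cite[Corollary 4.5]{LMP}}]\label{prop:BS}
In any Lie type, if $w_1,\dots,w_r$ have disjoint supports, then multiplication is a $\T$-equivariant isomorphism $Z_{(w_1,\dots,w_r)}\to X_{w_1\cdots w_r}$.
\end{proposition}

Indeed, this map matches the cells bijectively, and its target is normal.

\begin{theorem}[{\cite[Theorem 1.3]{RS}}]\label{thm:RS}
Schubert varieties $X_w$ and $X_{w'}$ in full flag varieties with Cartan matrices $A$ and $A'$ are isomorphic if and only if there is a bijection $\sigma\colon\supp(w)\to\supp(w')$ which carries a reduced decomposition of $w$ to one of $w'$ and satisfies $A_{st}=A'_{\sigma(s)\sigma(t)}$ whenever $s\ne t$ and $st\le w$.
\end{theorem}

\begin{corollary}\label{cor:BS}
Conditions \textup{(1)} and \textup{(3)} of Theorem~\ref{thm:main} are equivalent.
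\end{corollary}

\begin{proof}
Proposition~\ref{prop:BS} gives $(1)\Rightarrow(3)$. If (3) holds, then $X_w$ is isomorphic to $X_{w_1\cdots w_r}$. For distinct $s,t\in\supp(w)$, at least one of $st$ and $ts$ lies below $w$. The Cartan matrices are symmetric, so the bijection of Theorem~\ref{thm:RS} is an isomorphism of diagrams. Thus $w$ is similar to $w_1\cdots w_r$, which gives (1).
\end{proof}

\section{Bruhat intervals}\label{sec:intervals}

In this section we prove Theorem~\ref{thm:poset}. The first step reduces it to primes; compare \cite[Proposition 3.3]{T2}.

\begin{proposition}\label{prop:interval}
In any Lie type, if $w$ has prime factors $w_1,\dots,w_r$, then $[e,w]\cong\prod_i[e,w_i]$. If $[e,v]\cong[e,w]$, then the prime factors of $v$ and $w$ can be matched so that matched factors have isomorphic intervals.
\end{proposition}

\begin{proof}
The first assertion follows from the subword property. Two atoms are linked exactly when they have two common upper covers. Also $[e,w|_J]$ consists of the elements all of whose atoms lie in $J$. So an isomorphism preserves the link graph and the intervals attached to its components.
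\end{proof}

\begin{lemma}\label{lem:twist}
Let $S=K\sqcup J$, where at most one element of $K$ has a neighbor in $J$. Then
\[
\tau(yaz)=ya^{-1}z\qquad(a\in W_K,\ y,z\in W_J)
\]
is a well-defined automorphism of the order ideal $W_JW_KW_J$.
\end{lemma}

\begin{proof}
Suppose that $yaz=y'a'z'$. Both $a$ and $a'$ are minimal in the same double coset of $W_J$, so $a=a'$. Thus $ha=ah'$, where $h=y'^{-1}y$ and $h'=z'z^{-1}$. If $t\in\supp(h)$ were a neighbor of $s\in\supp(a)$, we would have $ts\le ha$ but $ts\not\le ah'$. Hence $h$ commutes with $a$, so $h=h'$ and $ha^{-1}=a^{-1}h'$. This shows that $\tau$ is a well-defined involution.

By the deletion property, each $v\in W_JW_KW_J$ has a reduced decomposition consisting of three parts, with letters in $J$, $K$, and $J$. Reversing the middle part gives a word for $\tau(v)$, so $\ell(\tau(v))\le\ell(v)$. As $\tau$ is an involution, equality holds and this word is reduced. If $u$ is the product of a subword of the first word, then $\tau(u)$ is the product of a subword of the second. So $\tau$ preserves the order.
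\end{proof}

The next fact is familiar from the study of automorphisms of the Bruhat order (cf.~\cite{Waterhouse}). We include a proof.

\begin{lemma}\label{lem:coatoms}
In a simply-laced Weyl group, an element of length at least three is determined by the set of elements it covers.
\end{lemma}

\begin{proof}
Suppose that $u\ne u'$ have length at least three and cover the same elements. If $s$ is a descent of $u$, then by lifting $us$ is the only element covered by $u$ that lacks the descent $s$. Hence $u$ and $u'$ have no common descent.

Take descents $s$ of $u$ and $t$ of $u'$, and put $J=\{s,t\}$. Write $u=u^Ju_J$ with $u^J$ minimal in $uW_J$. Then $u^J\ne e$, for otherwise $u=sts$ would have the descent $t$. Let $r$ be a left descent of $u^J$. The element $ru=(ru^J)u_J$ is covered by $u$ and lacks the descent $t$, so it equals $u't$. Therefore $\ell((u')^J)<\ell(u^J)$. By symmetry the opposite inequality holds too, which is absurd.
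\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Proposition~\ref{prop:interval} and Lemma~\ref{lem:twist} give $(2)\Rightarrow(1)$. For the converse, let $\varphi\colon[e,p]\to[e,p']$ be an isomorphism with $p$ and $p'$ prime. It identifies the link graphs, which are the Dynkin diagrams of the supports. So we may assume that $p$ and $p'$ lie in the same group, that both have support $S$, and that $\varphi$ fixes $S$ pointwise.

Color an edge $\{s,t\}$ red if $\varphi(st)=ts$, and blue if $\varphi(st)=st$. Suppose that a vertex $s$ meets both colors. Let $K$ consist of $s$ and the branches attached to $s$ by red edges, and let $J=S\setminus K$.

We claim that $stt's\not\le p$ for all neighbors $t\in K$ and $t'\in J$ of $s$. This element is the only one of length four in $W_{\{t,s,t'\}}\cong\Sym_4$ that covers four elements. So if it were below $p$, it would be fixed by $\varphi$. But $\varphi(stt')$ covers $ts$ and $st'$, so it equals $tst'$, and $tst'\not\le stt's$. This proves the claim.

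Let $m\le p$ be the minimal element of $W_{S\setminus\{s\}}\,p\,W_{S\setminus\{s\}}$. Its only left or right descent is $s$. Hence its support is connected, and its reduced decompositions begin and end with $s$. By the claim, $m\in W_K$ or $m\in W_{J\cup\{s\}}$. Accordingly,
\[
p\in W_JW_KW_J\quad\text{or}\quad p\in W_{K\setminus\{s\}}W_{J\cup\{s\}}W_{K\setminus\{s\}}.
\]
Composing $\varphi$ with the corresponding twist changes the color of exactly the edges in $K$, or of exactly those in $J\cup\{s\}$. This lowers the number of vertices that meet both colors.

After finitely many twists all edges have one color, and after an inversion, if needed, all are blue. Now $\varphi$ fixes every element of length at most two. By Lemma~\ref{lem:coatoms} and induction it is the identity, so $p=p'$.
\end{proof}

\section{Bruhat interval polytopes}\label{sec:polytopes}

In this section we prove the rigidity theorem and complete the proof of Theorem~\ref{thm:main}.

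\subsection{Products}
The following was proved in \cite[Section 5]{LMP} for type $A$ when one factor is a simple transposition.

\begin{proposition}\label{prop:product}
In any Lie type, if $u$ and $v$ have disjoint supports, then $(a,b)\mapsto ab$ is a combinatorial equivalence $Q_u\times Q_v\to Q_{uv}$.
\end{proposition}

\begin{proof}
For $b\le v$, the vector $\lambda-b\lambda$ is a nonnegative combination of the $\alpha_t$ with $t\in\supp(v)$. Hence $\langle b\lambda,\alpha_s\rangle>0$ for $s\in\supp(u)$. By Lemma~\ref{lem:face}, for each fixed $b$ the function $a\mapsto\langle\xi,ab\lambda\rangle$ is largest exactly on $F_u(\xi)$, and $\eta=a^{-1}\xi$ is the same for all $a\in F_u(\xi)$. Therefore
\[
F_{uv}(\xi)=F_u(\xi)\,F_v(\eta).
\]
Adding to $\xi$ a vector $\zeta$ orthogonal to all $\alpha_s$, $s\in\supp(u)$, preserves $F_u(\xi)$ and replaces $\eta$ by $\eta+\zeta$. The numbers $\langle\zeta,\alpha_t\rangle$, $t\in\supp(v)$, can be chosen freely. So every product of faces occurs.
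\end{proof}

\begin{corollary}\label{cor:match}
If $Q_v\cong Q_w$, then the prime factors of $v$ and $w$ can be matched so that matched factors have equivalent polytopes.
\end{corollary}

\begin{proof}
Let $\varphi\colon Q_v\to\prod_jQ_{w_j}$ be an equivalence, where the $w_j$ are the prime factors of $w$. Two edges at $\varphi(e)$ coming from different factors span a quadrilateral. Two edges at $e$ with linked labels do not. So the edges belonging to one prime factor of $v$ are all sent into one factor $Q_{w_j}$. Every factor receives an edge, so $v$ has at least as many prime factors as $w$. By symmetry the numbers are equal. Thus the assignment is a bijection, and the faces spanned by corresponding sets of edges are equivalent.
\end{proof}

It remains to treat primes.

\begin{theorem}\label{thm:rigid}
If $v$ and $w$ are prime permutations with $Q_v\cong Q_w$, then $v=w$ or $v=w^*$.
\end{theorem}

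An equivalence need not fix $e$, and it need not come from a linear map of the normal fans. We first treat the case in which the edges at the image of $e$ are edges of the permutohedron, in their natural order.

\subsection{The straight case}

\begin{lemma}\label{lem:straight}
Let $v\in\Sym_n$ be a prime permutation and let $g\in\Sym_n$. Let $\varphi\colon Q_v\to Q_g$ be an equivalence with $\varphi(e)=x$ and $\varphi(s_i)=xs_i$ for all $i$. Then $g=v$, and $x$ lies in the group generated by the left descents of $v$.
\end{lemma}

\begin{proof}
We first show that $\varphi(u)=xu$ for all $u\le v$. Let $u$ be a counterexample of minimal length, so that $\ell(u)\ge2$. Consider any factorization $u=yts$ with $s,t\in S$ and $\ell(y)=\ell(u)-2$.

The face $H=yW_{\{s,t\}}\cap[e,v]$ is a polygon with consecutive vertices $ys,y,yt,u$. Its image contains $xys,xy,xyt$, so $\varphi(H)=xyW_{\{s,t\}}\cap[e,g]$. The vertex $\varphi(u)$ is the neighbor of $xyt$ in $\varphi(H)$ other than $xy$. As $\varphi(u)\ne xu$, we have $xu\notin\varphi(H)$. Hence $s$ and $t$ do not commute, and by Lemma~\ref{lem:face} the face $\varphi(H)$ consists of four consecutive vertices of a hexagon. These must be $xyst,xys,xy,xyt$. So $H$ is a quadrilateral too. Since $yst=uts$, we have shown that
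\begin{equation}\label{eq:defect}
st\ne ts,\qquad\varphi(u)=xuts,\qquad uts\not\le v
\end{equation}
for every such factorization.

If $u$ had two descents $s$ and $t$, it would be the largest element of $uW_{\{s,t\}}$, contrary to \eqref{eq:defect}. So $u$ has a unique descent $s=s_i$. The formula for $\varphi(u)$ then shows that $us$ has a unique descent $t$. Applying $*$ to the whole situation if necessary, we may assume that $t=s_{i+1}$. These conditions force
\[
u=1,\dots,i-1,\,h,\,i,\,i+1,\dots\quad\text{and}\quad uts=1,\dots,i-1,\,i+1,\,h,\,i,\dots
\]
for some $h\ge i+2$, where the entries after $h$ increase. The set $v[i+1]$ contains a value $\ge h$ because $u\le v$. It contains two values $\ge i+1$ because $s_is_{i+1}\le v$. The only descent of $uts$ is at $i+1$, so $uts\le v$ by the tableau criterion. This contradicts \eqref{eq:defect}.

Thus $x[e,v]=[e,g]$. Put $\beta_v=\sum_{u\le v}u\lambda$. In $\langle\beta_v,\alpha_s\rangle$ the pairs $\{u,su\}\subseteq[e,v]$ cancel. Each remaining $u$ has $su>u$ and contributes a positive amount. So $\beta_v$ is dominant, and its stabilizer is generated by the left descents of $v$. The vector $x\beta_v=\beta_g$ is also dominant, so $x$ lies in this stabilizer. Hence $[e,g]=x[e,v]=[e,v]$.
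\end{proof}

\subsection{Folds}
Fix prime permutations $v$ and $w$ and an equivalence $\varphi\colon Q_v\to Q_w$. By dimension, both lie in the same $\Sym_n$. Put $x=\varphi(e)$. The word ``precedes'' will refer to the one-line notation of $x$.

By Lemma~\ref{lem:face}, $\varphi(s_i)=(p\;q)x$ for some values $p$ and $q$ with $p$ preceding $q$. Record this edge as an arrow $\varepsilon_i\colon p\to q$. Its direction is a positive multiple of $\mathbf e_q-\mathbf e_p$. Since $x$ is a simple vertex, the arrows $\varepsilon_1,\dots,\varepsilon_{n-1}$ form a tree $\Gamma$ on $[n]$. Such graphs are also used in \cite{TW,LM}. Write $p\prec q$ if $\Gamma$ has a directed path from $p$ to $q$. We use five facts.

\begin{enumerate}
\item[(a)] \emph{If $p$ precedes $q$ and $(p\;q)x\le w$, then $p\prec q$. In particular, if $p$ precedes $q$ and $p\not\prec q$, then $p<q$.} Indeed, $\mathbf e_q-\mathbf e_p$ lies in the cone generated by the arrows.

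\item[(b)] \emph{If $p,z,q$ is an increasing subsequence of $x$ and $(p\;q)x\le w$, then $p\prec z$.} This follows from (a), since $(p\;z)x<(p\;q)x$.

\item[(c)] \emph{For the vertex set $C$ of any subtree there is a permutation $g_C$ with the following property. Given disjoint subtrees with vertex sets $C_1,\dots,C_m$, the face spanned by their arrows consists of the elements of $(\prod_j\Sym_{C_j})x$ in which the values of each $C_j$ form a pattern $\le g_{C_j}$.} To see this, apply Lemma~\ref{lem:face} to a vector $\xi$ whose nontrivial level sets are the $C_j$ and which decreases along all other arrows.

\item[(d)] \emph{The arrows $\varepsilon_i$ and $\varepsilon_j$ span a hexagon exactly when $|i-j|=1$,} because $v$ is prime. By (c), two arrows span a hexagon exactly when their vertex set $C$ has three elements and $\Sym_Cx\subseteq[e,w]$. They then form a directed path.

\item[(e)] \emph{Suppose that $\varepsilon_a,\dots,\varepsilon_b$ form a directed path, in this order or the reverse, with vertex set $C$. Then the pattern of $x$ on $C$ lies in the group generated by the left descents of $g_C$. In the first order, $v|_{[a,b]}$ is the shift of $g_C$.} Here $v|_{[a,b]}$ means $v|_{\{s_a,\dots,s_b\}}$, which is prime. This is Lemma~\ref{lem:straight} applied to the face spanned by these arrows.
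\end{enumerate}

For $1<i<n-1$, each of $\varepsilon_{i-1}$ and $\varepsilon_{i+1}$ extends $\varepsilon_i$ to a directed path. We call $i$ a \emph{fold} if they do so at the same end $q$ of $\varepsilon_i$. There are two kinds.
\begin{itemize}
\item At an \emph{in-fold}, $\varepsilon_i$ is $q\to r$, and $\varepsilon_{i\pm1}$ are $p\to q$ and $p'\to q$. We choose the names so that $p$ precedes $p'$.
\item At an \emph{out-fold}, $\varepsilon_i$ is $r\to q$, and $\varepsilon_{i\pm1}$ are $q\to p$ and $q\to p'$. We choose the names so that $p'$ precedes $p$.
\end{itemize}
The fold \emph{points right} if $p'$ lies on $\varepsilon_{i+1}$, and \emph{points left} otherwise.

Two symmetries are available. Replacing $v$ by $v^*$ reverses the numbering of the arrows. Replacing $w$ by $w^*$ reverses positions, values, and arrows. This exchanges the two kinds of folds and preserves the direction in which they point.

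\begin{lemma}\label{lem:hex}
Let $p\to q$, $p'\to q$, and $q\to r$ be arrows, with $p$ preceding $p'$. If $p\to q\to r$ spans a hexagon, then $p'>\max\{p,q,r\}$, and $p'\to q\to r$ spans a hexagon.
\end{lemma}

\begin{proof}
Since $p\not\prec p'$, we have $p<p'$. For $y\in\{q,r\}$ we have $(p\;y)x\le w$, so (b) excludes $p'<y$. Hence the largest element of $\Sym_{\{p',q,r\}}x$ is $x$ or $(q\;r)x$. Both lie below $w$.
\end{proof}

\begin{lemma}\label{lem:point}
If the fold $i$ points right, then $\max v[i-1]=i+1$. If it points left, then $\min\{v(i+2),\dots,v(n)\}=i$.
\end{lemma}

\begin{proof}
By symmetry, let $i$ be an in-fold pointing right. The values of $C=\{p,p',q,r\}$ appear in $x$ in this order, and $p'$ is the largest. The hexagon on $p,q,r$ gives $g_C\ge3421$. Since $(p\;p')x\not\le w$ by (a), we get $g_C=3421$.

We have $[e,3421]=\{u\in\Sym_4\mid u(1)\ne4\}$, and $Q_{3421}$ has five hexagonal faces. Three are $\{u(1)=j\}$ for $j=1,2,3$, and each of these meets two other hexagons. The other two are $\{u(2)=4\}$ and $\{u(4)=4\}$, and each of these meets three other hexagons. The hexagon spanned by $\varepsilon_i$ and $\varepsilon_{i+1}$ is of the first kind.

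The prime $v|_{[i-1,i+1]}$ has an interval with $18$ elements, so by Example~\ref{ex:table} it is a shift of $3421$ or of $3421^*$. At the vertex $e$, the hexagon spanned by $s_2$ and $s_3$ is of the first kind for $3421$ and of the second kind for $3421^*$. So $v|_{[i-1,i+1]}$ is a shift of $3421$. It follows that $s_{i+1}s_is_{i-1}\not\le v$, whereas $s_is_{i-1}\le v$. Now apply \eqref{eq:tableau}.
\end{proof}

\begin{lemma}\label{lem:apart}
No two folds are consecutive.
\end{lemma}

\begin{proof}
Suppose that $i$ and $i+1$ are folds. Then $\varepsilon_{i-1},\dots,\varepsilon_{i+2}$ alternately enter and leave one vertex $q$. Suppose that $i$ points left. By symmetry we may take it to be an in-fold. Then $\varepsilon_{i-1}$ is $p'\to q$, $\varepsilon_{i+1}$ is $p\to q$, and $\varepsilon_{i+2}$ is $q\to r'$ for some $r'$. By Lemma~\ref{lem:hex}, $\varepsilon_{i-1}$ and $\varepsilon_{i+2}$ span a hexagon, contrary to (d).

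So $i$ points right, and symmetrically $i+1$ points left. By Lemma~\ref{lem:point}, the value $i+1$ occurs in $v$ both at a position $\le i-1$ and at a position $\ge i+3$. This is impossible.
\end{proof}

For a fold $i$, let $L_i$ be the set of vertices of $\varepsilon_1,\dots,\varepsilon_{i-1}$ that are not on $\varepsilon_i$. Define $R_i$ in the same way from $\varepsilon_{i+1},\dots,\varepsilon_{n-1}$. Then $|L_i|=i-1$ and $|R_i|=n-i-1$. By Lemma~\ref{lem:apart}, each of them spans a subtree. These subtrees are attached to $q$ by $\varepsilon_{i-1}$ and $\varepsilon_{i+1}$, which both enter $q$ or both leave it. Hence no vertex of $L_i$ is comparable under $\prec$ with a vertex of $R_i$.

\begin{lemma}\label{lem:global}
After replacing $v$ by $v^*$ if necessary, the following hold.
\begin{enumerate}
\item Every in-fold $i$ points right. The set $L_i$ occupies the first $i-1$ positions of $x$, and $R_i=\{i+2,\dots,n\}$.
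\item Every out-fold $i$ points left. The set $R_i$ occupies the last $n-i-1$ positions of $x$, and $L_i=[i-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some $z\in R_i$ stood in $x$ between the two ends of an arrow inside $L_i$. By (a) the three values would form an increasing subsequence, contrary to (b). The same holds with $L_i$ and $R_i$ exchanged. Both sets are connected, so one of them entirely precedes the other.

Every $L_i$ contains the end of $\varepsilon_1$ not on $\varepsilon_2$, and every $R_i$ contains the end of $\varepsilon_{n-1}$ not on $\varepsilon_{n-2}$. So the order is the same for all folds. We may therefore assume that $L_i$ precedes $R_i$ for every fold $i$. Then in-folds point right and out-folds point left. By (a), the values in $L_i$ are smaller than those in $R_i$.

Let $i$ be an in-fold, so that $p\in L_i$ and $p'\in R_i$. Since $p'$ precedes $q$ and $r$, the set $L_i$ precedes all other values. Let $z\in R_i$ and $y\in\{q,r\}$. If $y$ precedes $z$, then $y<z$ by (a), because $y\not\prec z$. If $z$ precedes $y$, then $y<z$ by (b), because $p\not\prec z$ and $(p\;y)x\le w$. So $R_i$ consists of the largest values. This proves (1), and (2) follows by applying $*$ to both $v$ and $w$.
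\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If there is no fold, then $\Gamma$ is a directed path and Lemma~\ref{lem:straight} applies to $v$ or $v^*$. So assume that there is a fold, and normalize $v$ as in Lemma~\ref{lem:global}. We construct a permutation $z$ with $v\le z\le w$. Since $[e,v]$ and $[e,w]$ have the same cardinality, this gives $v=w$.

\smallskip
\noindent\emph{Step 1: runs.}
The folds cut $\{1,\dots,n-1\}$ into intervals $[a,b]$, called \emph{runs}, with consecutive runs sharing a fold. The arrows of a run form a directed path. Call the run \emph{forward} if the path goes from $\varepsilon_a$ to $\varepsilon_b$, and \emph{backward} otherwise. An in-fold has a forward run on its left and a backward run on its right. For an out-fold it is the other way round. By Lemma~\ref{lem:global}:
\begin{itemize}
\item the vertices of a forward run $[a,b]$ are the \emph{values} $a,\dots,b+1$;
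\item the vertices of a backward run $[a,b]$ occupy the \emph{positions} $a,\dots,b+1$.
\end{itemize}

Let $C$ be the vertex set of a backward run $[a,b]$. One of its ends is a fold, say $a$; the other case is symmetric. The pattern of $x$ on $C$ ends with the two vertices of $\varepsilon_a$. Its other entries, of which there is at least one, lie in $R_a$ and are larger. So this pattern has full support. By (e), every simple transposition is a left descent of $g_C$. Thus $g_C$ is the longest element, and $\Sym_Cx\subseteq[e,w]$.

\smallskip
\noindent\emph{Step 2: the permutation $z$.}
Call a vertex of a backward run \emph{inner} if it belongs to no forward run. The inner vertices of a backward run form a subpath, possibly empty. By Lemma~\ref{lem:apart}, these subpaths and the vertex sets of the forward runs partition $[n]$.

Obtain $z$ from $x$ by permuting the values within each part. Arrange the vertices of each forward run $[a,b]$ in the order in which they appear in $v|_{[a,b]}$. Arrange the inner vertices of each backward run in decreasing order. By (c), (e), and Step 1, we have $z\le w$.

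\smallskip
\noindent\emph{Step 3: every $k$ in a backward run $[a,b]$ is a descent of $z$.}
The positions $a,\dots,b+1$ of $z$ carry, from left to right:
\begin{itemize}
\item if $b$ is a fold, the first two entries of the next forward run, which are $\ge b$;
\item the inner vertices, in decreasing order;
\item if $a$ is a fold, the last two entries of the previous forward run, which are $\le a+1$.
\end{itemize}
The inner vertices are $\le b-1$ if $b$ is a fold, and $\ge a+2$ if $a$ is a fold. If both are folds, then $b>a+1$. So it remains to show that the two pairs decrease. By symmetry it is enough to show that $a$ is a descent of $u=v|_U$, where $U$ is the forward run ending at the in-fold $a$.

We have $\max v[a-1]=a+1$ by Lemma~\ref{lem:point}, and $s_{a+1}s_a\le v$. So $v(a)\ge a+2$. The set $(us_a)[a]$ consists of $u[a-1]$ and one value $\le a+1$, and $u[a-1]\le v[a-1]$. Hence $(us_a)[a]\le v[a]$. For $k\ne a$ we have $(us_a)[k]=u[k]\le v[k]$. Therefore $us_a\le v$, and $us_a<u$ by the maximality of $v|_U$.

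\smallskip
\noindent\emph{Step 4: $v[k]\le z[k]$ for all other $k$.}
Such a $k$ lies in a forward run $U=[a,b]$ and is not a fold. So $k\ge a+1$ if $a$ is a fold, and $k\le b-1$ if $b$ is a fold. Lemma~\ref{lem:global} gives $[a-1]\subseteq x[k]\subseteq[b+1]$. The sets $[a-1]$ and $[b+1]$ are unions of parts of the partition in Step 2, so the same inclusions hold for $z$. Hence $z[k]=(v|_U)[k]$.

Lemma~\ref{lem:point} gives $[a-1]\subseteq v[k]\subseteq[b+1]$. Let $y$ be the permutation with $y[k]=v[k]$ and no descent other than $k$. Then $y\le v$ and $\supp(y)\subseteq\{s_a,\dots,s_b\}$. So $y\le v|_U$, and $v[k]\le z[k]$.

\smallskip
By Steps 3 and 4 and the tableau criterion, $v\le z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:factor}, condition (1) says that the prime factors of $w$ are similar to $p_1,\dots,p_r$. It is equivalent to (2) by Proposition~\ref{prop:blocks} and to (3) by Corollary~\ref{cor:BS}. It implies (4) and (5) by Propositions~\ref{prop:product} and~\ref{prop:interval}. The formula for $c(w)$ is clear, and the smoothness assertion follows from Proposition~\ref{prop:BS}.

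Put $v=p_1\oplus\dots\oplus p_r$. If (4) holds, then $Q_w\cong Q_v$, and (1) follows from Corollary~\ref{cor:match} and Theorem~\ref{thm:rigid}. If (5) holds and $c(v)\le2$, then (1) follows from Proposition~\ref{prop:interval} and Example~\ref{ex:table}.

Finally, $p=35412$ is prime of complexity three, and $p^{-1}=45132$ differs from both $p$ and $p^*=45213$. Given $k\ge3$, take the list consisting of $p$ and $k-3$ copies of $321$. Let $w$ be the direct sum of $p^{-1}$ and $k-3$ copies of $321$. Then (5) holds and (1) fails.
\end{proof}

\begin{corollary}
For a permutation $w$, we have $Q_w\cong Q_{w^{-1}}$ if and only if inversion preserves the multiset of similarity classes of prime factors of $w$. This holds whenever $c(w)\le2$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. Each $p$ in the table of Example~\ref{ex:table} satisfies $p^{-1}\in\{p,p^*\}$.
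\end{proof}

The case $c(w)=1$ is in \cite{LMP}, where $Q_{35412}$ and $Q_{45132}$ are distinguished by computing their $f$-vectors.

\section{Other Lie types}\label{sec:types}

In this section we prove Theorem~\ref{thm:one} and show that Theorem~\ref{thm:rigid} does not extend to general Weyl groups.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Primes of complexity zero are simple reflections. In a prime of complexity one, the repeated letter $s$ meets every edge of the support, and every other letter lies between its two occurrences. So this prime is $p=st_1\cdots t_ds$, where the $t_i$ are neighbors of $s$. They commute, and $d\le3$. Thus $c(w)=1$ exactly when (1) holds for some $d$.

For $A\subseteq[d]$ put $t_A=\prod_{i\in A}t_i$. The interval $[e,p]$ consists of $e$, $s$, and the four distinct elements $t_A$, $st_A$, $t_As$, $st_As$ for each $A\ne\emptyset$. By the subword property, this poset depends only on $d$.

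The same is true of $Q_p$. Put $\xi_0=\langle\xi,\alpha_s\rangle$ and $\xi_i=\langle\xi,\alpha_{t_i}\rangle$. As $Q_p$ is $s$-stable, it suffices to consider $\xi_0\ge0$. By \eqref{eq:rec}, $F_p(\xi)$ is then determined by the signs of
\[
\xi_0,\quad\xi_1,\dots,\xi_d,\quad\text{and}\quad\xi_0+\sum_ia_i\min\{\xi_i,0\},
\]
where $a_i=-\langle\alpha_s,\alpha_{t_i}^\vee\rangle>0$. Rescaling the $\xi_i$ shows that the possible sign vectors do not depend on the $a_i$.

Hence (1) implies (2) and (3), by Propositions~\ref{prop:product} and~\ref{prop:interval}. Conversely, (2) or (3) gives $|\supp(w)|=\ell(w)-1$, so $c(w)=1$. The cardinality $|[e,w]|=2^{\ell(w)}(1-2^{-d-1})$ determines $d$.

By Proposition~\ref{prop:BS}, $X_w$ is smooth exactly when $X_p$ is. For $d\ge2$ the interval $[e,p]$ has $d+1$ atoms and $d+2$ coatoms, so Poincar\'e duality fails and $X_p$ is singular.

For $p=sts$ we may assume that $G$ has rank two. Then $X_p$ is a $\C P^1$-bundle over its image $Y$ in the projectivization of the representation with fundamental highest weight $\omega_t$. The surface $Y$ is swept out by the group $\mathrm{SL}_2$ of the root $\alpha_s$, acting on the line through the points of weights $\omega_t$ and $\omega_t-\alpha_t$. This group fixes the first point and moves the second along a rational normal curve of degree $-\langle\alpha_t,\alpha_s^\vee\rangle$. So $Y$ is the cone over this curve, and it is smooth exactly when the degree is one.
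\end{proof}

\begin{proposition}\label{prop:fail}
In every simple type other than $A_n$ and $D_4$, there are dissimilar primes $w$ and $w'$ with $Q_w\cong Q_{w'}$. In types $D_n$ \textup{(}$n\ge5$\textup{)}, $E_6$, $E_7$, and $E_8$, they can be chosen with $[e,w]\not\cong[e,w']$.
\end{proposition}

\begin{proof}
If $s$ and $t$ are joined by a multiple edge, then $sts$ and $tst$ are dissimilar and both give hexagons.

The remaining diagrams contain both $A_4$ and $D_4$. Describe each of these as a path $s_1,s_2,s_3$ together with a node $s_4$, attached to $s_3$ in $A_4$ and to $s_2$ in $D_4$. Let $H=W_{\{s_1,s_2,s_3\}}$, with longest element $h_0$. Put
\begin{align*}
(b_0,b_1,b_2,b_3)&=(e,\ s_4,\ s_4s_3,\ s_4s_3s_2)\quad\text{in }A_4,\\
(b'_0,b'_1,b'_2,b'_3)&=(e,\ s_4,\ s_4s_2,\ s_4s_2s_3)\quad\text{in }D_4,
\end{align*}
and let $w=h_0b_3=45321$ and $w'=h_0b'_3$. Both are prime. Their link graphs are a path and a star, so their intervals are not isomorphic.

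We have $[e,w]=\bigsqcup_jHb_j$, with $b_j$ minimal in its coset, and similarly for $w'$. Put $\xi_i=\langle\xi,\alpha_{s_i}\rangle$. Both polytopes are $H$-stable, so it suffices to compare the faces with $\xi_1,\xi_2,\xi_3\ge0$. For such $\xi$, let $H_\xi$ be generated by the $s_i$ with $i\le3$ and $\xi_i=0$.

The number $\langle\xi,b_j\lambda-b_{j+1}\lambda\rangle$ is a positive multiple of $\delta_j$, where
\[
(\delta_0,\delta_1,\delta_2)=(\xi_4,\ \xi_3+\xi_4,\ \xi_2+\xi_3+\xi_4)
\]
is nondecreasing. With $\delta_{-1}=-\infty$ and $\delta_3=\infty$, it follows that
\[
F_w(\xi)=H_\xi\cdot\{b_j\mid\delta_{j-1}\le0\le\delta_j\}.
\]
The same formula holds for $w'$ with the sequence $(\xi_4,\ \xi_2+\xi_4,\ \xi_2+\xi_3+\xi_4)$. Substituting $-\xi_2-\xi_3-\xi_4$ for $\xi_4$ turns this sequence into $(-\delta_2,-\delta_1,-\delta_0)$. Hence $hb_j\mapsto hb'_{3-j}$ is a combinatorial equivalence $Q_w\to Q_{w'}$.
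\end{proof}

The permutation $45321$ is also one of the obstructions to the self-duality of $[e,w]$ found by Gaetz and Gao \cite{GG}.

\begin{remark}
We have not classified the polytopes $Q_w$ of complexity at least two outside type $A$. In particular, we do not know whether Theorem~\ref{thm:rigid} holds, up to similarity, within $D_4$. By Corollary~\ref{cor:match}, these questions reduce to primes, and by Proposition~\ref{prop:bound} each complexity has finitely many primes up to similarity.
\end{remark}

\end{document}
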